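\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\kern 5pt\vrule height8pt width6.5pt depth2pt\par\medskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Proposition}{Proposition}[section]

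\title{{\bf A Short Proof of the Structure Theorem\\
for Triangular Hopf Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The modules over a triangular Hopf algebra form a symmetric tensor
category, as the representations of a group do. The basic
finite-dimensional examples over $\C$ are those whose $R$-matrix has
rank at most $2$. They come from finite supergroups, and are called
modified supergroup algebras. Drinfeld twisting produces more examples
from these. In all of them a tensor product of two simple modules is
semisimple; this is {\bf the Chevalley property}.

Andruskiewitsch, Etingof and Gelaki proved that a finite-dimensional
triangular Hopf algebra $H$ over $\C$ has the Chevalley property exactly
when it is a twist of a modified supergroup algebra [AEG, Theorem 5.1.1].
They twist the semisimple part by means of [EG1, Theorem 2.1], which rests
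on Deligne's theorem on Tannakian categories [De1] and on the
Larson--Radford theorems. They then treat the radical by classifying local
Hopf superalgebras. Later Etingof and Gelaki [EG2, Theorem 4.3] showed that
both conditions always hold. Their deduction is brief because the work is
done by Deligne's theorem on categories of moderate growth [De2] (see [O]
for an exposition). This is the most direct proof we know of in the
literature.

Here we prove the theorem, in the stronger form of [EG2], without
assuming any of these results. We consider commutative algebras $A$ in the
category of $\Z_2$-graded $H$-modules, and choose one over which the regular
representation $H$ has a trivial direct summand of the largest possible
rank. A partial trace computation shows that the complement is zero. The
Krull--Schmidt theorem then gives $A\cong H$ as an $H$-module, and the
multiplication of $A$ provides the twist.

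The idea of splitting off lines by extending scalars, and the algebra
used for it in Lemma \ref{split}, are due to Deligne [De1, Section 7],
[De2, Section 2]. Our contribution is to show that for finite-dimensional
Hopf algebras most of the remaining argument can be dropped. Compared with
the proof through [De2] and [EG2], the savings are these.
\begin{enumerate}
\item No Schur functors, Littlewood--Richardson rule or irreducible
representations of symmetric groups are used. A dimension count and one
trace identity take their place.
\item Only the module $H$ is trivialized. No exact sequences have to be
split, and no infinite tensor product of algebras is formed.
\item The invariants of $A$ are the scalars, so there is no fiber functor
over a large ring to be descended to $\C$.
\item No supergroup is reconstructed. The twist is read off directly
from $A$.
\end{enumerate}
Beyond elementary algebra and the formalism of duals in a symmetric
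monoidal category, we use one fact: the integrals of $H$ form a
one-dimensional space. Other borrowed arguments are proved and credited
where they occur.

Section 2 fixes conventions. In Section 3 we construct the algebra $A$.
In Section 4 we verify the Chevalley property for modified supergroup
algebras. In Section 5 we state the main theorem and complete its proof.

\section{Preliminaries}

\subsection{Triangular Hopf Algebras and Twists}

Throughout, $(H,R)$ is a finite-dimensional triangular Hopf algebra over
$\C$. We write $\tau$ for the flip $v\ot w\mapsto w\ot v$, so the symmetry
of the category of $H$-modules is $\tau R$.

A {\em twist} is an invertible $J\in H\ot H$ with
\begin{equation}\label{twist}
\begin{gathered}
(\Delta\ot\Id)(J)(J\ot1)=(\Id\ot\Delta)(J)(1\ot J),\\
(\eps\ot\Id)(J)=(\Id\ot\eps)(J)=1.
\end{gathered}
\end{equation}
It gives a triangular Hopf algebra $H^J$ with the same multiplication,
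with coproduct $J^{-1}\Delta(\cdot)J$, and with $R$-matrix
$R^J=J_{21}^{-1}RJ$. Twisting $H^J$ by $J^{-1}$ returns $H$.

For a grouplike $u$ with $u^2=1$, put
$$R_u=\tfrac12(1\ot1+1\ot u+u\ot1-u\ot u).$$
If modules are graded by $uv=(-1)^{p(v)}v$, then $\tau R_u$ is the
{\em signed flip} $v\ot w\mapsto(-1)^{p(v)p(w)}w\ot v$.

The {\em rank} of $R$ is the dimension of the Hopf subalgebra generated by
its tensorands. The only Hopf algebras of dimension $\le2$ are $\C$ and
$\C[\Z_2]$, and their $R$-matrices are given by bicharacters. So $R$ has
rank $\le2$ if and only if $R=R_u$ for some $u$, possibly $u=1$.

For an $H$-module $V$, let $V^H=\{v: hv=\eps(h)v\text{ for all }h\in H\}$,
and let $V_{\rm triv}$ be the space $V$ with the trivial action. There is
an isomorphism of $H$-modules, natural in $V$,
\begin{equation}\label{free}
H\ot V_{\rm triv}\to H\ot V,\qquad h\ot v\mapsto\sum h_1\ot h_2v,
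\end{equation}
with inverse $h\ot v\mapsto\sum h_1\ot S(h_2)v$. The space $H^H$ of left
integrals has dimension $1$ by the Larson--Sweedler theorem
[Mo, Theorem 2.1.3]. Hence (\ref{free}) gives a natural linear isomorphism
\begin{equation}\label{inv}
(H\ot V)^H\cong V.
\end{equation}

\subsection{Commutative Algebras and Their Modules}

Let $\cC$ be the category of $\Z_2$-graded $H$-modules $X=X_0\oplus X_1$ of
at most countable dimension. Both the action of $H$ and the morphisms
preserve the parity $p$. It is a symmetric monoidal category, with
$$c(x\ot y)=(-1)^{p(x)p(y)}\tau R(x\ot y).$$
If $x$ or $y$ is $H$-invariant, then $R$ fixes $x\ot y$, so $c$ acts on it as
the signed flip. Ordinary $H$-modules, including $H$ itself, are regarded
as purely even objects. Supervector spaces are regarded as objects with
trivial action. The odd line is denoted by $\Pi$.

\begin{definition}
A $\cC$-algebra is a {\bf nonzero} associative unital algebra in $\cC$
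which is commutative with respect to $c$.
\end{definition}

The next lemma is the countability proof of the Nullstellensatz. Simple
quotients are used in the same way to construct fiber functors in [B, Mu].

\begin{lemma}\label{simple}
Every $\cC$-algebra has a quotient $\cC$-algebra $A$ with $A^H=\C1$.
\end{lemma}

\proof Let $A$ be the quotient by a maximal proper graded $H$-stable
two-sided ideal. A homogeneous $a\in A^H$ commutes up to sign with all
homogeneous elements, so $Aa=aA$ is a graded $H$-stable ideal. Thus $a$ is
zero or invertible. If $a$ is odd then $a^2=-a^2$, so $a=0$. If $a$ is even
and not a scalar, then $a-\lambda$ is invertible for all $\lambda\in\C$, and
$t\mapsto a$ embeds the field $\C(t)$ in $A$. This is impossible, since
$\C(t)$ has uncountable dimension. \qed

We recall some standard formalism. The modules in $\cC$ over a
$\cC$-algebra $A$ form a symmetric monoidal category under $\ot_A$, with
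unit $A$. The functor $X\mapsto A\ot X$ is symmetric monoidal, and so is
$M\mapsto M_B:=B\ot_AM$ for a morphism of $\cC$-algebras $A\to B$.

An $A$-module $M$ is {\em rigid} if it has a dual $M^*$ in this category,
with maps $\ev:M^*\ot_AM\to A$ and $\coev:A\to M\ot_AM^*$. For
finite-dimensional $X$ the module $A\ot X$ is rigid. So is each of its
direct summands, the dual being the image of the transposed idempotent.

For rigid $M$, the partial trace of $f\in\End(N\ot_AM)$ is
$$\ptr(f)=\bigl(\Id_N\ot(\ev\circ c_{M,M^*})\bigr)\circ(f\ot\Id_{M^*})
\circ(\Id_N\ot\coev)\in\End(N).$$
It is left and right $\End(N)$-linear, and the duality axioms give
$\ptr(c_{M,M})=\Id_M$. Taking $N=A$ and $f=\Id$ defines the categorical
dimension $\dim_cM\in\End(A)=(A^H)_0$. It is multiplicative, and
$\dim_c(A\ot\Pi)=-1$. The symbol $\dim$ without a subscript means the
ordinary dimension over $\C$.

\section{Trivializing the Regular Representation}

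\subsection{Trivial Summands Have Bounded Rank}

The following count is a variant of the growth estimate in [De2]; see also
[CEO, Section 4].

\begin{lemma}\label{bound}
Let $A$ be a $\cC$-algebra and $E$ a supervector space of finite dimension
$n$. If $A\ot E$ is a direct summand of the $A$-module $A\ot H$, then
$n!\le(\dim H)^{2n}$. In particular, $n$ is bounded independently of $A$.
\end{lemma}

\proof The symmetric group $\Sg_n$ acts on $n$-th tensor powers through $c$.
Suppose that $z\in\C[\Sg_n]$ acts by zero on $H^{\ot n}$. Then it acts by
zero on $(A\ot H)^{\ot_An}=A\ot H^{\ot n}$, hence on the summand
$(A\ot E)^{\ot_An}=A\ot E^{\ot n}$, and hence on $E^{\ot n}$, as $A\ne0$.
For a homogeneous basis $e_1,\dots,e_n$ of $E$, the $n!$ signed permutations
of $e_1\ot\cdots\ot e_n$ are linearly independent, so $z=0$. Thus
$\C[\Sg_n]$ embeds in $\End_\C(H^{\ot n})$. \qed

\subsection{Splitting Off a Line}

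In this subsection $A$ is a $\cC$-algebra with $A^H=\C1$, and $M$ is a
nonzero rigid $A$-module. Thus $d:=\dim_cM$ is a complex number. Tensor
powers and symmetric powers (coinvariants of $\Sg_n$) are taken over $A$.

The first lemma is known from the theory of Kimura objects
[OS, Section 4]. It refines the computation of the dimensions of exterior
powers in [De1, Section 7]. Note that it allows $d=0$.

\begin{lemma}\label{trace}
If $d\notin\{-1,-2,\dots\}$, then $s_n:=\sum_{\sigma\in\Sg_n}\sigma$ is a
nonzero endomorphism of $M^{\ot n}$ for every $n\ge1$.
\end{lemma}

\proof For $n\ge2$ we have
$s_n=(s_{n-1}\ot\Id)\bigl(\Id+\sum_{i<n}(i\;n)\bigr)$. Take the partial
trace over the last factor. The identity has partial trace $d\cdot\Id$.
Each $(i\;n)$ is conjugate under $\Sg_{n-1}$ to $\Id\ot c_{M,M}$, so it has
partial trace $\Id$. Therefore
$$\ptr(s_n)=(d+n-1)\,s_{n-1}.$$
Since $s_1=\Id_M\ne0$, the claim follows by induction. \qed

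\begin{lemma}\label{split}
For any value of $d$, there is a morphism of $\cC$-algebras $A\to B$ such
that $M_B$ has a direct summand isomorphic to $B$ or to $B\ot\Pi$.
\end{lemma}

\proof Replacing $M$ by $M\ot\Pi$ changes the sign of $d$ and interchanges
the two conclusions. So we may assume that $d\notin\{-1,-2,\dots\}$.
Following Deligne, put
$$T=\Sym(M)\ot_A\Sym(M^*),\qquad \delta=\coev(1)\in M\ot_AM^*\subset T.$$
Then $T$ is a $\cC$-algebra, graded by total degree. The element $\delta$ is
even and invariant, hence central, and it has degree $2$.

We claim that $\delta^n\ne0$ for all $n$. Regard $(M^*)^{\ot n}$ as the dual
of $M^{\ot n}$, factor by factor. The even invariants of
$M^{\ot n}\ot_A(M^*)^{\ot n}$ then correspond bijectively to endomorphisms
of $M^{\ot n}$. Let $\gamma$ correspond to the identity. Its image in
$\Sym^n(M)\ot_A\Sym^n(M^*)$ is $\delta^n$, and the operator $s_n\ot s_n$
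factors through this quotient. For $\sigma,\rho\in\Sg_n$ the element
$(\sigma\ot\rho)\gamma$ corresponds to $\sigma\rho^{-1}$. So
$(s_n\ot s_n)\gamma$ corresponds to $n!\,s_n$, which is nonzero by Lemma
\ref{trace}. This proves the claim.

An inverse of $1-\delta$ in $T$ would have the component $\delta^n\ne0$ in
degree $2n$ for every $n$, so there is none. Hence $B:=T/(1-\delta)T$ is
nonzero, and is a $\cC$-algebra. The inclusions of $M$ and $M^*$ in $T$
induce $B$-module morphisms $y:M_B\to B$ and $z:(M^*)_B\to B$. Put
$x=(\Id\ot z)\circ\coev:B\to M_B$. Then $y\circ x=(y\ot z)\circ\coev$ is
multiplication by the image of $\delta$, which is $1$. So $B$ is a direct
summand of $M_B$. \qed

\subsection{The Trivializing Algebra}

\begin{proposition}\label{triv}
There are a $\cC$-algebra $A$ with $A^H=\C1$ and a finite-dimensional
supervector space $E$ such that $A\ot H\cong A\ot E$ as $A$-modules in
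$\cC$.
\end{proposition}

\proof Consider the pairs $(A,E)$, with $A$ a $\cC$-algebra and $E$ a
finite-dimensional supervector space, for which there is a decomposition of
$A$-modules
$$A\ot H\cong(A\ot E)\oplus M.$$
One such pair is $(\C,0)$. By Lemma \ref{bound} we can choose a pair with
$\dim E$ maximal. The decomposition survives extension of scalars, so by
Lemma \ref{simple} we may assume that $A^H=\C1$. The module $M$ is rigid.
If it were nonzero, Lemma \ref{split} would give a pair $(B,E\oplus\C)$ or
$(B,E\oplus\Pi)$, contradicting maximality. So $M=0$. \qed

We now apply a classical proof of the normal basis theorem; compare [KC].

\begin{corollary}\label{normal}
If its grading is forgotten, this algebra $A$ is isomorphic to $H$ as an
$H$-module.
\end{corollary}

\proof By the symmetry and (\ref{free}), we have isomorphisms of $H$-modules
$$A\ot E\cong A\ot H\cong H\ot A\cong H\ot A_{\rm triv}.$$
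Taking invariants at both ends gives $\dim E=\dim A$. Call this positive
integer $n$. The display now reads $A^{\oplus n}\cong H^{\oplus n}$, and the
Krull--Schmidt theorem gives $A\cong H$. \qed

\section{The Chevalley Property}

In [AEG] the next statement is derived from Kostant's description of
cocommutative Hopf superalgebras [Ko, Theorem 3.3]. We use the change of
coproduct from [AEG, Section 3.1], and then prove the part of Kostant's
theorem that we need by means of an Euler derivation.

\begin{Proposition}\label{chev}
If $R=R_u$, then $H$ has the Chevalley property.
\end{Proposition}

\proof {\em Step 1: a cocommutative coproduct.} Grade $H$ by conjugation
with $u$, and grade its modules by the action of $u$. The linear involution
$a\ot b\mapsto au^{p(b)}\ot b$ is an algebra isomorphism between the ordinary
tensor square of $H$ and its super tensor square. So
$$\tD(h):=\sum h_1u^{p(h_2)}\ot h_2$$
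is an even algebra map to the super tensor square. It has counit $\eps$. It
is coassociative, since both iterates send $h$ to
$\sum h_1u^{p(h_2)+p(h_3)}\ot h_2u^{p(h_3)}\ot h_3$. Under the sign rule
$(a\ot b)(v\ot w)=(-1)^{p(b)p(v)}av\ot bw$, the element $\tD(h)$ acts on
$H\ot H$ as $h$ does. This action of the super tensor square is faithful,
and the signed flip $\tau R_u$ commutes with $h$. So $\tD$ is
supercocommutative.

Hence $\cO:=H^*$, with product $(ff')(h)=(f\ot f')(\tD(h))$ (evaluated
without signs), is a finite-dimensional supercommutative algebra. Its even
part is central and its odd part generates a nilpotent ideal, so it is a
product of local algebras with residue field $\C$. Its characters are the
even grouplike elements of $H$, which form a finite group $G$. Let
$\m_g=\{f:f(g)=0\}$ for $g\in G$, and let $\m=\m_1$. Then
\begin{equation}\label{sep}
\bigcap_{g\in G}\bigcap_{k\ge1}\m_g^k=0.
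\end{equation}

{\em Step 2: primitive elements.} The graded space
$P=\{x\in H:\tD(x)=x\ot1+1\ot x\}$ is dual to $\m/\m^2$, and is stable under
conjugation by $G$. It is purely odd. Indeed, a nonzero even $x\in P$ would
have a monic minimal polynomial $q$ of degree $n\ge2$. Then
$0=\tD(q(x))-q(x)\ot1-1\ot q(x)$ would be a combination of the independent
elements $x^i\ot x^j$, $i,j<n$, in which $x^{n-1}\ot x$ has coefficient $n$.
For $x,y\in P$ the element $xy+yx$ is even and lies in $P$, so it is zero.

{\em Step 3: $G$ and $P$ generate $H$.} Let $I\subset\cO$ be the annihilator
of the subalgebra they generate. Put $(L_hf)(a)=f(ha)$. For $g\in G$ the
operator $L_g$ is an automorphism of $\cO$ taking $\m_g$ to $\m$. For
$x\in P$ we have $L_x(ff')=(L_xf)f'+(-1)^{p(f)}fL_xf'$. All these operators
preserve $I$.

Choose a basis $x_i$ of $P$ and odd elements $\xi_i\in\m$ with
$\xi_i(x_j)=\delta_{ij}$. Then $D=\sum_i\xi_iL_{x_i}$ is an even derivation
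of $\cO$, and $D(I)\subset\m I$. For $f\in\m$ we have
$Df\equiv\sum_if(x_i)\xi_i\equiv f\pmod{\m^2}$. So $D$ acts on
$\m^k/\m^{k+1}$ as multiplication by $k$.

Clearly $I\subset\m$. If $I\subset\m^k$ and $f\in I$, then
$kf\equiv Df\equiv0\pmod{\m^{k+1}}$. Hence $I\subset\m^k$ for all $k$.
Applying $L_g^{-1}$ gives $I\subset\m_g^k$ for all $g$ and $k$, so $I=0$ by
(\ref{sep}).

{\em Step 4: conclusion.} By Steps 2 and 3, $PH=HP$ is a nilpotent ideal. So
$P$ kills any simple modules $V$ and $W$. It also kills $V\ot W$, because
$\Delta(x)=x\ot1+u\ot x$ for $x\in P$. By Step 3 the $H$-submodules of
$V\ot W$ are its $G$-submodules, and Maschke's theorem shows that $V\ot W$ is
semisimple. \qed

\section{The Structure of Triangular Hopf Algebras}

\subsection{The Main Theorem}

\begin{theorem}\label{main} {\bf ([AEG], [EG2])}
Every finite-dimensional triangular Hopf algebra $(H,R)$ over $\C$ satisfies
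both of the following conditions.
\begin{enumerate}
\item It is a twist of a finite-dimensional triangular Hopf algebra whose
$R$-matrix has rank $\le2$.
\item It has the Chevalley property.
\end{enumerate}
In particular, the two conditions are equivalent.
\end{theorem}

\subsection{Proof of the Main Theorem}

Take $A$ and $E$ as in Proposition \ref{triv}. For $A$-modules $M$ and $N$,
the projection $M\ot N\to M\ot_AN$ restricts to a natural even map
$$\mu:M^H\ot N^H\to(M\ot_AN)^H.$$
These maps are associative and have $1\in A^H$ as a unit. They intertwine the
signed flip with the symmetry of $A$-modules, because $c$ is the signed flip
on invariant vectors. For $M=N=A\ot E$ the map $\mu$ is the identity of
$E\ot E$, since $A^H=\C1$. By naturality,
\begin{equation}\label{bij}
\mu\text{ is bijective for }M=N=A\ot H.
\end{equation}

For an ordinary finite-dimensional $H$-module $V$, consider the supervector
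space $F(V)=(A\ot V)^H$. Corollary \ref{normal} and (\ref{inv}) give a linear
isomorphism $F(V)\cong V$, natural in $V$. Rescale it so that
$1\in A^H=F(\C)$ corresponds to $1\in\C$, and use it to identify $F(V)$ with
$V$.

The parity operator of $F(V)$ is now a linear operator on $V$, natural in
$V$. Likewise $\mu:F(V)\ot F(W)\to F(V\ot W)$ is a linear operator on
$V\ot W$, natural in $V$ and $W$. Natural operators of these two kinds are
the actions of unique elements
$$u\in H,\qquad J\in H\ot H,$$
namely their values on $1\in H$ and on $1\ot1\in H\ot H$. Clearly $u^2=1$.
The properties of $\mu$ translate as follows.
\begin{itemize}
\item By (\ref{bij}), $J$ is invertible.
\item Associativity and unitality of $\mu$ are the equations (\ref{twist}).
So $J$ is a twist.
\item Since $\mu$ is even, $\Delta(u)J=J(u\ot u)$. So $u$ is grouplike in
$H^J$.
\item Compatibility with the symmetries says that
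$\tau R\circ J=J\circ\tau R_u$ on $V\ot W$. So $RJ=J_{21}R_u$, that is,
$R^J=R_u$.
\end{itemize}
Thus $(H,R)$ is the twist of $(H^J,R_u)$ by $J^{-1}$, which proves condition 1.

By Proposition \ref{chev}, $H^J$ has the Chevalley property. The Hopf
algebras $H$ and $H^J$ have the same simple modules, and $J$ is an
isomorphism between the two module structures on $V\ot W$. This proves
condition 2. \qed

\begin{remark}
{\rm Passing from a tensor structure on the forgetful functor to a twist is
standard, and is also the last step in [EG1]. Here Corollary \ref{normal}
identifies $F$ with the forgetful functor at the outset. For this reason
exactness of $F$ needs no separate proof, and $\mu$ has to be tested only on
the regular representation. Both points use the finite-dimensional Hopf
algebra $H$; we do not claim a proof of Deligne's theorem for general
categories.}
\end{remark}

\end{document}
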